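\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{\sc Maximal Triangulations of Convex $3$-Polytopes Are Hard to Find and to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is NP-hard to triangulate a convex $3$-polytope with as many tetrahedra as possible, and even to come within a certain constant factor of the maximum. The same holds in every higher dimension.
\end{abstract}

\section{Introduction}

To {\em triangulate} a convex polytope is to cut it into full-dimensional simplices that are spanned by its vertices and meet face to face. The number of these simplices is the {\em size} of the triangulation. A triangulation of largest size is {\em maximal}, and we write $t_{\max}(P)$ for that size. All triangulations of a convex polygon have the same size. For a $3$-polytope with $V$ vertices the size can vary between $V-3$ and $\binom{V-2}{2}$.

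Both extremes have a long history. Rothschild and Straus \cite{RS85} bounded the possible sizes, and Edelsbrunner, Preparata and West \cite{EPW} studied the smallest and the largest triangulations of point sets in space. Brass \cite{Brass} found sets of $V$ points in general position all of whose triangulations have size $O(V^{5/3})$. De Loera, Santos and Takeuchi \cite{DST} investigated maximal triangulations and dissections of convex $3$-polytopes, in particular of prisms and antiprisms. The book \cite{DRS} surveys the area.

The computational question has been answered at one extreme only. Below, De Loera and Richter-Gebert \cite{BDR} proved that {\em minimizing} the size is NP-hard for convex $3$-polytopes. For {\em maximizing} it, we know of neither a polynomial algorithm nor a hardness result in any fixed dimension $d\ge3$, even if points in non-convex position are allowed. We settle this case. Call a point set {\em generic} if it is the vertex set of a $3$-polytope and no four of its points are coplanar.

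\begin{theorem}\label{main}
Consider $3$-polytopes $P$ given by a generic set of rational vertices.
\begin{enumerate}
\item It is NP-complete to decide, for given $P$ and $K$, whether $t_{\max}(P)\ge K$.
\item There is a constant $\gamma>0$ such that it is NP-hard to approximate $t_{\max}(P)$ within a factor $1-\gamma$. In particular, there is no polynomial-time approximation scheme unless $\mathrm P=\mathrm{NP}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{coro}
Each of the following is NP-hard to approximate within some constant factor:
\begin{enumerate}
\item the largest size of a triangulation of a $d$-polytope, for each fixed $d\ge3$;
\item the largest size of a triangulation of the boundary of a $d$-polytope, for each fixed $d\ge4$;
\item the largest number of tetrahedra in a dissection of a $3$-polytope.
\end{enumerate}
\end{corollary}

\noindent The proof of Theorem \ref{main} runs as follows.

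Our starting point is the central idea of \cite{BDR}, which builds on \cite{BBDR} and \cite{RupSei}. A long {\em vertex-edge chain} on the boundary of a polytope outweighs all other contributions to the size. It therefore forces certain faces into every near-optimal triangulation, and these faces obstruct one another in a way that encodes a hard problem. Long chains also serve as amplifiers in the planar hardness proofs of Eppstein \cite{Epp} and Dorfer \cite{Dor}.

For maximization the idea needs a different implementation. In \cite{BDR} each chain asks for one particular edge, so there can be three chains for every variable and every clause. In a large triangulation a chain gains from {\em every} vertex it is joined to, and any two chains can interact. We therefore use just two chains. Each of them asks for a surface, its {\em curtain}, that passes through as many of the other vertices as possible.

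We reduce from Vertex Cover. The vertices of the polytope outside the chains form two thin needles $L$ and $R$, which are almost coplanar. The needle $R$ has a short segment for each vertex of the graph, and $L$ has four points for each edge. One curtain passes over the needles and the other under them, and they connect the needles along opposite diagonals. This forces the space between the needles to be filled with tetrahedra spanned by a segment of $L$ and a segment of $R$. Such a tetrahedron fits only if it has the right orientation. Since the needles are almost coplanar, we can aim a segment of $L$ so that the orientation is wrong for exactly one prescribed short segment of $R$. This takes the place of the visibility cones in \cite{BDR,RupSei}. The number of vertices that the curtains must miss turns out to be the number of edges of the graph plus its vertex cover number.

We use three standard facts throughout. A segment {\em pierces} a triangle if they have no common vertex and their relative interiors meet.

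\begin{lemma}\label{facts}
Let $Y$ be generic.
\begin{enumerate}
\item A triangulation of $\conv Y$ with $E$ edges has size $E-2|Y|+3$.
\item A simplex spanned by points of $Y$ is a face of a triangulation $T$ if and only if none of its edges pierces a triangle of $T$ and none of its triangles is pierced by an edge of $T$.
\item Let $T$ be a nonempty set of tetrahedra spanned by points of $Y$. Suppose that each of their triangles either is a facet of $\conv Y$ and lies in one tetrahedron of $T$, or lies in exactly two tetrahedra of $T$, on opposite sides. Then $T$ is a triangulation.
\end{enumerate}
\end{lemma}

\proof Part 1 follows from Euler's formula, since there are $2|Y|-4$ boundary triangles. If the relative interiors of two different simplices meet, then their vertices contain a minimal Radon partition with one part in each. In a generic set such a partition is a segment piercing a triangle. This gives part 2. In part 3, almost all points of $\conv Y$ are covered equally often, and points next to a facet are covered at most once. The pseudo-manifold characterization of triangulations \cite[Section 4.5]{DRS} now applies. \eop

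Our coordinates depend on a constant number of small parameters. We choose them one after the other by the following lemma, which is \cite[Lemma 1.4]{BDR} applied after dividing each polynomial by its lowest term.

\begin{lemma}\label{small}
Given a list of nonzero univariate rational polynomials, one can compute in polynomial time a rational $\varepsilon_0>0$ such that each of them has constant sign on $(0,\varepsilon_0]$.
\end{lemma}

Section \ref{blocks} relates chains to curtains. Section \ref{transf} contains the reduction. Section \ref{concl} proves Corollary \ref{coro} and lists some remaining questions.

\section{Building Blocks}\label{blocks}

We write $[a,b,c,d]=\det(b-a,c-a,d-a)$ and call its sign the {\em orientation} of the four points. Simplices are denoted by juxtaposing their vertices or faces.

\subsection{Contracting Vertices}

\begin{lemma}\label{contract}
Let $\varphi:Y\to Y'$ be a surjection between generic sets that preserves the orientation of any four points with distinct images. Let $T$ be a triangulation of $\conv Y$ in which some tetrahedron has four distinct images. Then the images of all such tetrahedra form a triangulation $T'$ of $\conv Y'$, and the image of every face of $T$ is a face of $T'$.
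\end{lemma}

\proof Whether a segment pierces a triangle depends only on the orientations among the five points. So no image of an edge of $T$ pierces an image of a triangle of $T$, and the images of faces intersect properly.

A facet of $\conv Y$ with three distinct images maps to a facet of $\conv Y'$. Hence the sum of the positively oriented image tetrahedra is a $3$-chain whose boundary is supported on the boundary of $\conv Y'$. It covers almost all points of $\conv Y'$ equally often, and it is not zero. So $T'$ is a triangulation. The last claim follows from Lemma \ref{facts}(2). \eop

\subsection{Curtains and Chains}

Let $Y$ be generic and $h\in Y$. A line $\lambda=h+\mathbb Rd$ is {\em admissible} if it meets $\conv Y$ only in $h$ and no two points of $Y\setminus\{h\}$ are coplanar with it. All these points then lie in a wedge of angle less than $\pi$ about $\lambda$. A half-plane rotating about $\lambda$ meets them one at a time. We fix a sense of rotation and speak of the {\em order about $\lambda$}.

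\begin{definition}
A {\em curtain} at $h$ in a triangulation $T$ is a sequence $y_1,\dots,y_k$ that increases in the order about $\lambda$, begins with the first point and ends with the last point of this order, and has all triangles $hy_jy_{j+1}$ in $T$.
\end{definition}

Fix two points $s,s'$ that are consecutive in the order about $\lambda$. Put $w=(s+s')/2-h$ and $w'=(s'-s)/2$. For $M\ge2$ and small $\delta>0$, the {\em chain at $h$} consists of the points
\[
q_j=h+j\delta\,d+(j\delta)^2\,w+(j\delta)^3\,w',\qquad j=1,\dots,M.
\]
Let $\widehat Y=(Y\setminus\{h\})\cup\{q_1,\dots,q_M\}$. We take $\delta$ so small that all orientations in $\widehat Y$ have their limiting values.

\begin{lemma}\label{chain}
The set $\widehat Y$ is generic and has the following properties.
\begin{enumerate}
\item Four points that include exactly one chain point are oriented as if that point were $h$. For $i<j$ and $y,y'\in Y\setminus\{h\}$, the points $q_i,q_j,y,y'$ are oriented like $h,h+d,y,y'$.
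\item If $y$ is the first or the last point in the order about $\lambda$, then all triangles $q_jq_{j+1}y$ are facets.
\item All increasing quadruples of the sequence $s,q_1,\dots,q_M,s'$ have the same orientation. Thus these points span a cyclic polytope.
\end{enumerate}
\end{lemma}

\proof Part 1 follows by letting $\delta\to0$. Now use coordinates with origin $h$ and basis $d,w,w'$. The chain lies on the moment curve near the origin, and $s=(0,1,-1)$, $s'=(0,1,1)$. For $i<j<k$, the sign of $[q_i,q_j,q_k,y]$ is that of the third coordinate of $y$. This coordinate is not zero, because no point lies between $s$ and $s'$ in the order. Together with part 1 and the Vandermonde determinant, this gives general position and part 3.

In part 2, the points of $Y\setminus\{h,y\}$ lie on one side of the plane $q_jq_{j+1}y$, by part 1. The other chain points deviate from the line $q_jq_{j+1}$ in a direction that tends to $w$, and $w$ points to that same side. This proves part 2, and shows that the chain points are vertices. \eop

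\subsection{Sewing a Chain onto a Curtain}

The next construction is a version of Shemer's sewing of neighborly polytopes \cite{Shemer}, applied to an arbitrary triangulation.

\begin{proposition}\label{sew}
Let $T$ be a triangulation of $\conv Y$ with a curtain $\pi$ at $h$ that contains $s$ and $s'$. Then $\conv\widehat Y$ has a triangulation that contains:
\begin{enumerate}
\item every face of $T$ that avoids $h$;
\item all edges $q_iq_j$, and all triangles $q_jq_{j+1}y$ with $y\in\pi$;
\item the tetrahedron $q_Myy'z$, whenever $yy'$ is an edge of $\pi$, $hyy'z\in T$, and $d$ points to the side of the plane $hyy'$ that contains $z$.
\end{enumerate}
\end{proposition}

\proof Some plane through $\lambda$ meets $\conv Y$ only in $h$. Project the link of $h$ centrally from $h$ to a parallel plane, and regard $d$ as the upward direction in it. The link becomes a triangulated convex polygon, and $\pi$ becomes a monotone path from its leftmost to its rightmost vertex.

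Keep the tetrahedra of $T$ that avoid $h$. Replace $h$ by $q_M$ in the tetrahedra above the path, and by $q_1$ in those below it. Add the tetrahedra $q_jq_{j+1}yy'$ for all $j<M$ and all edges $yy'$ of $\pi$.

We check Lemma \ref{facts}(3), using Lemma \ref{chain}. Nothing has changed for triangles without a chain point. A triangle $q_jq_{j+1}y$ is a facet if $y$ is an end of $\pi$. Otherwise it separates two of the added tetrahedra, since $\pi$ is increasing. For an edge $yy'$ of $\pi$, the added tetrahedra are stacked in the direction $d$ from $q_1yy'$ to $q_Myy'$. Each of these two triangles has the modified tetrahedron of $T$ on its other side if there is one. The remaining triangles at $q_M$ and $q_1$ come from edges of the polygon. An interior edge gives a triangle between two tetrahedra. An edge of the upper boundary gives a facet at $q_M$, and an edge of the lower boundary gives a facet at $q_1$. So we have a triangulation.

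The tetrahedra $s\,q_jq_{j+1}s'$ triangulate the cyclic polytope of Lemma \ref{chain}(3). Number its vertices $z_0,\dots,z_{M+1}$, and replace these tetrahedra by its other standard triangulation $\{z_iz_{i+1}z_jz_{j+1}: i+1<j\}$, in which all vertices are adjacent \cite[Section 6.1]{DRS}. The boundary of the cyclic polytope is unchanged, so all the listed faces are present. \eop

\subsection{Extracting a Curtain from a Triangulation}

\begin{proposition}\label{extract}
Let $\widehat T$ be a triangulation of $\conv\widehat Y$, and let $S\subseteq Y\setminus\{h\}$. Contracting the chain to $h$ maps the faces of $\widehat T$ to faces of a triangulation $T$ of $\conv Y$. This triangulation has a curtain $\pi$ at $h$ such that $\widehat T$ has at most
\[
|S|+(M-1)\,|\pi\cap S|
\]
edges between the chain and $S$.
\end{proposition}

\proof Say that $y\in S$ {\em straddles} $k$ if it has neighbors $q_i$ and $q_j$ with $i\le k<j$. A point with $g$ neighbors in the chain straddles at least $g-1$ of the values $1,\dots,M-1$. Choose the value $k$ with the most straddling points. It suffices to find a curtain through all of them.

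Map $q_1,\dots,q_k$ to $q_k$, and $q_{k+1},\dots,q_M$ to $q_{k+1}$. By Lemma \ref{chain}(1), this preserves the orientation of four points with distinct images. A facet of $\conv Y$ that avoids $h$ is also a facet of $\conv\widehat Y$, and the tetrahedron on it does not collapse. So Lemma \ref{contract} gives a triangulation $T'$.

The edge $q_kq_{k+1}$ lies on the boundary of $T'$. Its link $\pi$ is an increasing path from the first to the last point in the order about $\lambda$. If $y$ straddles $k$, then all three edges of the triangle $q_kq_{k+1}y$ belong to $T'$. No segment $zz'$ pierces this triangle, because $q_k$ and $q_{k+1}$ lie on the same side of the plane $yzz'$. By Lemma \ref{facts}(2) the triangle is a face of $T'$, so $y\in\pi$.

Finally, map $q_k$ and $q_{k+1}$ to $h$ and apply Lemma \ref{contract} again. The path $\pi$ becomes a curtain. \eop

\section{The Reduction from Vertex Cover}\label{transf}

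Let $G$ be a graph with $m\ge1$ edges, and let $\tau=\tau(G)$ be the smallest size of a vertex cover. By adding or deleting isolated vertices we arrange that the vertices of $G$ are $1,\dots,N$ with $N=2m$. Since $\tau\le m$, we then have
\begin{equation}\label{pad}
N\ge m+\tau .
\end{equation}
Section \ref{def} lists the conditions that our polytope must satisfy. Section \ref{use} derives its maximal size from these conditions, and Section \ref{build} gives coordinates.

\subsection{The Cover Polytope}\label{def}

We start with a generic set $X=\{h_1,h_2\}\cup L\cup R$. In the order $<$ of increasing $x$-coordinate, the two {\em needles} are
\begin{align*}
L&:\quad l^-,\ p_1^1,p_1^2,p_1^3,p_1^4,\ \dots,\ p_m^1,p_m^2,p_m^3,p_m^4,\ l^+,\\
R&:\quad r^-,\ r_N,r_N',\ \dots,\ r_1,r_1',\ r^+ .
\end{align*}
The points $p_j^1,\dots,p_j^4$ stand for the $j$th edge of $G$. The segment $r_vr_v'$ is the {\em receiver} of the vertex $v$. We put
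\[
S=L\cup R,\qquad n=|S|=8m+4 .
\]

Let $\bar L$ and $\bar R$ be the projections of the needles to the $xz$-plane. Neither will contain three collinear points. Within a needle, the words {\em above} and {\em below} refer to this projection. A triangulation of $\bar L$ or $\bar R$ always uses all the points, and we identify its triangles with their lifts to space.

For $a<a'$ in $L$ and $b<b'$ in $R$, we call the segments $aa'$ and $bb'$ {\em compatible} if $[a,a',b,b']$ and $[a,a',h_1,h_2]$ have the same sign.

\begin{definition}\label{frame}
The set $X$, together with admissible lines $\lambda_i=h_i+\mathbb Rd_i$ for $i=1,2$, is a {\em frame} for $G$ if it satisfies five conditions.
\begin{enumerate}
\item {\em (Convexity)} The points $h_1,h_2$ lie on the same side, the {\em inner} side, of each triangle spanned by points of $L$. Every triangulation of $\bar L$ can be changed by edge flips into one that consists of facets of $\conv X$, in such a way that no removed triangle reappears. The tetrahedron spanned by each flip lies on the outer side of the two triangles that are removed, and on the inner side of the two that are created. The same holds for $R$.

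\item {\em (Separation)}
\begin{enumerate}
\item Let $e$ be a segment between two points of one needle. The plane through $e$ and $h_1$ separates the points of this needle above the line of $e$ from all remaining points of $X$. The plane through $e$ and $h_2$ does the same for the points below that line.
\item For $a\in L$ and $b\in R$, the plane $h_iab$ has on one side $h_{3-i}$, the points of $L$ before $a$, and the points of $R$ before $b$. The remaining points are on its other side.
\item A half-plane rotating about the line $h_1h_2$ meets, within an angle less than $\pi$, first $L$ in increasing order and then $R$ in decreasing order.
\end{enumerate}

\item {\em (Piercing)} For $a<a'<a''$ in $L$ and $b\in R$, one of the segments $a'h_1$ and $a'h_2$ pierces the triangle $aa''b$.

\item {\em (Order)} The order about $\lambda_1$ is $h_2,L,R$, and the order about $\lambda_2$ is $h_1,R,L$. In both, each needle appears in increasing order. A small move of $h_1$ in the direction $d_1$ advances it in the rotation about $\lambda_2$. The vector $d_1$ points to the side of the plane $h_1h_2l^-$ that contains $r^-$.

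\item {\em (Blocking)} Let the $j$th edge of $G$ be $\{u,v\}$ with $u<v$.
\begin{enumerate}
\item The segment $p_j^2p_j^3$ is incompatible with every receiver.
\item The segment $p_j^1p_j^3$ is incompatible with the receiver of $u$, and $p_j^2p_j^4$ is incompatible with the receiver of $v$.
\item Apart from the pairs in (b), every segment of $L$ that is not of the form $p_j^2p_j^3$ is compatible with every segment of $R$.
\end{enumerate}
\end{enumerate}
\end{definition}

Let us spell out what compatibility means. By Separation (a), the wedge about a segment of one needle that is bounded by the half-planes through $h_1$ and $h_2$ contains the whole other needle. It contains no further point of the first needle. By Separation (c), the determinants $[a,a',h_1,h_2]$ and $[b,b',h_1,h_2]$ have opposite signs. So, if we always rotate from $h_1$ to $h_2$ through the wedge, then
\begin{equation}\label{compat}
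\begin{aligned}
aa'\text{ and }bb'\text{ are compatible}
&\iff b\text{ precedes }b'\text{ about }aa'\\
&\iff a'\text{ precedes }a\text{ about }bb'.
\end{aligned}
\end{equation}

\begin{definition}
Take a frame and an integer $M\ge2$. First replace $h_1$ by a chain of $M$ points along $\lambda_1$, with $(s,s')=(l^+,r^-)$. In the resulting set, replace $h_2$ by a chain of $M$ points along $\lambda_2$, with $(s,s')=(r^+,l^-)$. The convex hull of these $V=n+2M$ points is the {\em cover polytope} $P(G,M)$.
\end{definition}

We make the first chain $q_1,\dots,q_M$ small enough that $\lambda_2$ remains admissible and the order about it is $q_1,\dots,q_M,R,L$. This is possible by the Order condition.

\subsection{The Maximal Size of the Cover Polytope}\label{use}

We first work in the frame. The {\em loss} of a pair of curtains $\pi_1$ at $h_1$ and $\pi_2$ at $h_2$ is
\[
|S\setminus\pi_1|+|S\setminus\pi_2| .
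\]

\begin{lemma}\label{forced}
Let $T$ be a triangulation of $\conv X$ with curtains $\pi_1,\pi_2$. Suppose that both curtains contain $r_v$, $r_v'$, and two points $a<a'$ of $L$. Then $aa'$ is compatible with the receiver of $v$.
\end{lemma}

\proof Let $f=r_vr_v'$. Its endpoints are consecutive in both orders, so $h_1f$ and $h_2f$ are triangles of $T$. The tetrahedra around $f$ that fill the wedge between these triangles give a path
\[
h_1=y_0,\ y_1,\ \dots,\ y_k,\ y_{k+1}=h_2
\]
in the link of $f$. It follows the rotation about $f$, and $y_1,\dots,y_k\in L$.

{\em The path enters $L$ at a point $y_1\ge a'$.} The curtain $\pi_1$ steps from its last point $a^*$ in $L$ to its first point $b^*$ in $R$. Here $a^*\ge a'$ and $b^*\le r_v<r_v'$. Both $h_1a^*b^*$ and $h_1y_1r_v'$ are triangles of $T$. Suppose that $y_1=h_2$, or that $y_1\in L$ and $y_1<a^*$. By Separation (b), the plane $h_1a^*b^*$ separates $y_1$ from $r_v'$. The plane $h_1y_1r_v'$ separates $a^*$ from $b^*$, by Separation (c) in the first case and by (b) in the second. Since $h_1$ is a vertex of $\conv X$, the two triangles then cross along a segment that starts at $h_1$. This is impossible, so $k\ge1$ and $y_1\ge a^*\ge a'$.

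{\em The path leaves $L$ at a point $y_k\le a$.} The curtain $\pi_2$ steps from a point $b_*\ge r_v'$ of $R$ to a point $a_*\le a$ of $L$. If $y_k>a_*$, then by Separation (b) the triangles $h_2a_*b_*$ and $h_2y_kr_v$ cross in the same way.

{\em The path does not jump over $a'$ or $a$.} Suppose that one of these points lay strictly between $y_i$ and $y_{i+1}$ in the order of $L$. Its edges to $h_1$ and $h_2$ belong to $T$. By the Piercing condition, one of them would pierce the triangle $y_iy_{i+1}r_v$ of $T$.

So the path visits $a'$ before it first reaches a point smaller than $a'$, and it visits $a$ later. By (\ref{compat}), the segments $aa'$ and $f$ are compatible. \eop

\begin{lemma}\label{lower}
Every pair of curtains in a triangulation of $\conv X$ has loss at least $m+\tau$.
\end{lemma}

\proof Call a point of $S$ {\em lost} if at least one curtain misses it. Let $C$ be the set of vertices of $G$ whose receiver has a lost endpoint. If $C$ contains all $N$ vertices, we are done by (\ref{pad}).

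Otherwise, Lemma \ref{forced} and Blocking (a) show that for each $j$ one of $p_j^2,p_j^3$ is lost. Suppose that the $j$th edge has no endpoint in $C$. By Lemma \ref{forced} and Blocking (b), one of $p_j^1,p_j^3$ and one of $p_j^2,p_j^4$ is lost. So if $C$ leaves $g$ edges uncovered, at least $|C|+m+g$ points are lost. Adding one endpoint of each uncovered edge to $C$ gives a vertex cover, so $|C|+g\ge\tau$. \eop

\begin{lemma}\label{upper}
There is a triangulation of $\conv X$ that contains the tetrahedron $h_1h_2l^-r^-$ and has two curtains of loss $m+\tau$. Both curtains contain $l^-,l^+,r^-,r^+$.
\end{lemma}

\proof Let $C$ be a smallest vertex cover. From $R$, delete $r_v'$ for every $v\in C$. If the $j$th edge is $\{u,v\}$ with $u<v$, delete $p_j^2$ from $L$ when $u\in C$, and delete $p_j^3$ otherwise. Let $\alpha$ and $\beta$ be the increasing paths through the remaining points of $L$ and $R$.

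The path $\alpha$ contains no segment $p_j^2p_j^3$. It contains $p_j^1p_j^3$ or $p_j^2p_j^4$ only when the receiver blocked by that segment is missing from $\beta$. Hence every edge of $\alpha$ is compatible with every edge of $\beta$.

We deleted $m+\tau$ points, and no two of them are consecutive. Let $\alpha_1$ be the increasing path through the points of $\alpha$ and the deleted points above $\alpha$. Define $\alpha_2$ in the same way with the deleted points below $\alpha$. In $\bar L$ the paths $\alpha,\alpha_1,\alpha_2$ do not cross, so they are contained in a triangulation $D_L$ of $\bar L$. Define $\beta_1$, $\beta_2$ and $D_R$ likewise. Now take the following tetrahedra, where $e$ runs over the edges of $\alpha$ and $f$ over the edges of $\beta$:
\begin{enumerate}
\item[(i)] all $ef$;
\item[(ii)] all $h_1e\,r^-$, $h_1l^+f$, $h_2e\,r^+$ and $h_2l^-f$;
\item[(iii)] the cones from $h_1$ over the triangles of $D_L$ above $\alpha$ and of $D_R$ above $\beta$, and the cones from $h_2$ over the remaining triangles of $D_L$ and $D_R$;
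\item[(iv)] the tetrahedra of the flips that the Convexity condition provides for $D_L$ and for $D_R$;
\item[(v)] the tetrahedron $h_1h_2l^-r^-$.
\end{enumerate}
We verify Lemma \ref{facts}(3) for each kind of triangle.

{\em Triangles that meet both needles and avoid $h_1,h_2$.} By (\ref{compat}), a rotation about $e$ meets $h_1$, then the points of $\beta$ from $r^-$ to $r^+$, and then $h_2$. The tetrahedra in (i) and (ii) that contain $e$ join it to the consecutive pairs of this sequence. So every triangle $eb$ with $b\in\beta$ has one tetrahedron on each side. The same holds about $f$, where the sequence is $h_1$, then $\alpha$ from $l^+$ back to $l^-$, and then $h_2$.

{\em Triangles formed by $h_1$ and an edge within a needle.} Such an edge lies on or above $\alpha$, or on or above $\beta$. If it is on the upper boundary of $D_L$ or $D_R$, then the triangle is a facet by Separation (a), and it lies in one tetrahedron. Otherwise it lies in a cone from (iii) whose fourth vertex is above the edge. It also lies in exactly one other tetrahedron, from (ii) or (iii), whose fourth vertex is in the other needle or below the edge. By Separation (a), these two are on opposite sides. The case of $h_2$ is symmetric.

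{\em Triangles $h_iab$ with $a\in L$ and $b\in R$.} The tetrahedra of (ii) at $h_1$ lead from $h_1l^-r^-$ to $h_1l^+r^+$, first advancing $a$ along $\alpha$ and then $b$ along $\beta$. Those at $h_2$ lead from $h_2l^-r^-$ to $h_2l^+r^+$, advancing $b$ first. By Separation (b), consecutive tetrahedra are on opposite sides of their common triangle. For the same reason, the tetrahedron (v) is on the other side of the two initial triangles, and the two final triangles are facets.

{\em Triangles within a needle.} By the Convexity condition, each has on its inner side a cone from (iii) or the flip that creates it. On its outer side it has the flip that removes it, unless it is a facet.

{\em The triangles $h_1h_2l^-$ and $h_1h_2r^-$.} These lie only in (v), and they are facets by Separation (c).

So we have a triangulation. It contains the triangles $h_1h_2l^-$, $h_1l^+r^-$, $h_2h_1r^-$ and $h_2r^+l^-$, and the cones from $h_i$ over $\alpha_i$ and $\beta_i$. Thus
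\[
\pi_1=(h_2,\alpha_1,\beta_1),\qquad \pi_2=(h_1,\beta_2,\alpha_2)
\]
are curtains. Each deleted point is missed by exactly one of them. \eop

\begin{proposition}\label{size}
Put $A=\binom{2M}{2}+2Mn-2V+3$. Then
\[
A-M(m+\tau)\ \le\ t_{\max}(P(G,M))\ \le\ A-M(m+\tau)+n^2 .
\]
\end{proposition}

\proof By Lemma \ref{facts}(1), it suffices to count edges.

For the lower bound, apply Proposition \ref{sew} to the triangulation of Lemma \ref{upper} and the curtain $\pi_1$. The result contains all triangles $h_2q_jq_{j+1}$, because $h_2\in\pi_1$. It also contains the tetrahedron $q_Mh_2l^-r^-$, by part 3 of that proposition and the Order condition. Hence $(q_1,\dots,q_M,\beta_2,\alpha_2)$ is a curtain at $h_2$. Apply Proposition \ref{sew} again, to this curtain. In the resulting triangulation of $P(G,M)$, all $2M$ chain points are pairwise adjacent, and each point of the $i$th chain is adjacent to all of $\pi_i\cap S$. So there are at least
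\[
\binom{2M}{2}+M(2n-m-\tau)
\]
edges.

For the upper bound, take any triangulation of $P(G,M)$. Apply Proposition \ref{extract} to the second chain, and then apply it to the first chain in the resulting triangulation. The first contraction keeps all edges between the first chain and $S$. The second contraction maps the curtain at $h_2$ to a curtain with the same points in $S$. We obtain a triangulation of $\conv X$ with two curtains, and by Lemma \ref{lower} their loss is at least $m+\tau$. So the original triangulation has at most
\[
\binom{2M}{2}+\binom n2+2n+(M-1)(2n-m-\tau)
\]
edges. This exceeds the previous count by $\binom n2+m+\tau\le n^2$. \eop

\subsection{Coordinates for the Cover Polytope}\label{build}

\begin{lemma}\label{construct}
The vertices of a cover polytope $P(G,M)$ can be computed in time polynomial in $m$ and $M$.
\end{lemma}

\proof We proceed in five stages. Each of Stages 2--4 introduces one small parameter, and Stage 5 introduces two. Every requirement on a parameter is decided by the signs of polynomially many polynomials in it, all of bounded degree. So it is enough to show that the requirements hold for all sufficiently small values. Lemma \ref{small} then supplies a value, and since the number of parameters is constant, all encoding lengths are polynomial.

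\medskip\noindent{\em Stage 1: Two planar staircases.}
We describe $\bar L$ and $\bar R$ in coordinates $(\xi,\zeta)$. Put $B=10N$ and $W=(m+1)B$. Let $l^-=(0,0)$ and $l^+=(W,W)$. If the $j$th edge is $\{u,v\}$ with $u<v$, let
\begin{align*}
p_j^1&=(jB+u-2N,\ jB), & p_j^2&=(jB+v+1-2N,\ jB+1),\\
p_j^3&=(jB+u+2N,\ jB), & p_j^4&=(jB+v+1+2N,\ jB+1).
\end{align*}
For the other needle, let $r^-=(0,N+1)$, $r^+=(W,0)$, and
\[
r_v=(2(N-v)+1,\ v),\qquad r_v'=(2(N-v)+2,\ v).
\]
The $\xi$-coordinates increase in the required order. In $\bar L$, the segments $p_j^1p_j^3$ and $p_j^2p_j^4$ are horizontal, and we call them {\em aimed}. The segments $p_j^2p_j^3$ have negative slope, and all other segments have positive slope. In $\bar R$, the receivers are horizontal and all other segments have negative slope.

The {\em aim} of an aimed segment is the value of $\xi-\zeta$ at its midpoint. It equals $u$ for $p_j^1p_j^3$ and $v$ for $p_j^2p_j^4$. The {\em height} of a receiver is its $\zeta$-coordinate, so the receiver of $v$ has height $v$. Define the positive definite form
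\[
Q(\xi,\zeta)=(\xi-\zeta)^2+\zeta^2 .
\]
The difference quotient of $Q$ along an aimed segment is twice its aim.

Now change each coordinate by less than $1/100$, keeping $l^\pm$ and $r^\pm$ fixed and keeping the horizontal segments horizontal. We do this so that, within each needle, no three points are collinear and no four lie on a {\em $Q$-circle}, that is, a translate of a level curve of $Q$.

To achieve this, place the points one horizontal segment at a time. The left endpoint must avoid polynomially many lines and ellipses, and the heights of the earlier points. The right endpoint must then avoid polynomially many points of a horizontal line. A polynomial-size grid of candidates therefore suffices. All slopes keep their signs, and each aim and height changes by less than $1/50$.

\medskip\noindent{\em Stage 2: The flat needles.}
For a small $\varepsilon>0$, place the point $(\xi,\zeta)$ at
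\[
(\xi/W,\,-1,\,\varepsilon\zeta)\ \text{ if it belongs to }L,\qquad
(\xi/W,\,1,\,\varepsilon\zeta)\ \text{ if it belongs to }R .
\]
Put
\[
h_1=(-1,0,1),\quad h_2=(-1,0,-1),\quad d_1=(1,3,-2),\quad d_2=(1,-3,2).
\]
As $\varepsilon\to0$, the needles tend to the segments $0\le x\le1$, $y=\pm1$, $z=0$. The $x$-coordinates stay fixed, and the direction of each segment within a needle tends to that of the $x$-axis.

{\em Separation.} Let $e$ be a segment of $L$. The planes through $e$ and $h_1$, and through $e$ and $h_2$, tend to $z=y+1$ and $z=-(y+1)$. Both meet the plane $y=-1$ exactly in the line of $e$. This gives (a) for $L$, and the case of $R$ is symmetric. Parts (b) and (c) hold strictly at $\varepsilon=0$. To see this, intersect the planes in question with $z=0$, and note that the line $h_1h_2$ meets that plane in $(-1,0,0)$.

{\em Piercing.} The point $a'$ lies strictly above or below the line $aa''$ in the plane $y=-1$, at distance $O(\varepsilon)$. The plane $aa''b$ tends to $z=0$. So one of the segments $a'h_1$ and $a'h_2$ crosses this plane at a point within $O(\varepsilon)$ of $a'$. The crossing point has $y>-1$, so it is on the same side of the line $aa''$ as $b$. In the limit, $a'$ is an interior point of the side $aa''$. Hence the crossing point is inside the triangle when $\varepsilon$ is small.

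{\em Order.} The planes through $\lambda_1$ and $\lambda_2$ are the level sets of
\[
\theta_1=\frac{2x+1+z}{3-2y-3z},\qquad \theta_2=\frac{2x+1-z}{3+2y+3z}.
\]
The denominator of $\theta_i$ is positive at all points other than $h_i$. At $\varepsilon=0$, the function $\theta_1$ takes the value $-1/3$ at $h_2$, the values $(2x+1)/5\le3/5$ on $L$, and the values $2x+1\ge1$ on $R$. The function $\theta_2$ takes the same values at $h_1$, on $R$, and on $L$, respectively. So both lines are admissible and give the required orders. Moving $h_1$ along $d_1$ increases the numerator of $\theta_2$ and leaves its denominator unchanged. Finally, at $\varepsilon=0$ the plane $h_1h_2l^-$ is $x+y=-1$. The function $x+y$ is larger than $-1$ at $r^-$, and it increases along $d_1$.

We now fix $\varepsilon$. The three conditions established so far are strict, so they survive the later stages.

\medskip\noindent{\em Stage 3: Aiming and lifting.}
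Let $\mu>0$ be small, and put $\kappa=W\varepsilon\mu$. We tilt each horizontal segment by changing the $\zeta$-coordinate of its right endpoint by $O(\mu)$. These endpoints are all different. An aimed segment with aim $\sigma$ and $\zeta$-coordinate $\zeta_0$ receives the slope
\[
\frac{dz}{dx}=\frac\kappa2\Big(\sigma^2-2\sigma\zeta_0-\frac14\Big).
\]
A receiver of height $\eta$ receives the slope $dz/dx=-\kappa\eta^2/2$. After tilting, we change the $y$-coordinates to
\[
y=-1+\mu\,Q(\xi,\zeta)\ \text{ on }L,\qquad y=1-\mu^2Q(\xi,\zeta)\ \text{ on }R .
\]

{\em Convexity.} For small $\mu$, each needle still has no three collinear points and no four points on a $Q$-circle. The plane of every triangle in $L$ tends to $y=-1$, so $h_1$, $h_2$ and $R$ lie on its inner side. The needle $L$ lies on a paraboloid that opens toward this side. Hence the Delaunay triangles of $\bar L$ with respect to $Q$ are facets of $\conv X$, and all points of $L$ are vertices.

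Lawson's algorithm \cite{Lawson} turns any triangulation of a planar point set into the Delaunay triangulation by flips. Each flip moves the lifted surface strictly toward the convex hull of the lifted points \cite[Section 3.4]{DRS}. These are the flips required by the Convexity condition. The same argument applies to $R$. The points $h_1$ and $h_2$ are vertices as well.

{\em Blocking.} Let $a<a'$ in $L$ span a segment with direction $(1,g,c)$. Let $b<b'$ in $R$ span a segment with direction $(1,g',c')$. Write $b-a=(\Delta_x,\Delta_y,\Delta_z)$. Expanding the determinant shows that $-[a,a',b,b']$ is a positive multiple of
\begin{equation}\label{det}
D=(\Delta_y-g'\Delta_x)(c-c')-(\Delta_z-c'\Delta_x)(g-g').
\end{equation}
Since $[a,a',h_1,h_2]<0$, the two segments are compatible exactly when $D>0$.

At $\mu=0$ we have $D=2(c-c')$. The signs of the slopes in Stage 1 therefore give Blocking (a). They also give (c) for every pair that does not consist of an aimed segment and a receiver. For such a pair,
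\[
g=2W\mu\sigma+O(\mu^2),\qquad g'=O(\mu^2),\qquad
\Delta_y=2+O(\mu),\qquad \Delta_z=\varepsilon(\eta-\zeta_0)+O(\mu).
\]
Substituting in (\ref{det}) gives
\begin{align*}
D&=\kappa\Big(\sigma^2-2\sigma\zeta_0-\frac14+\eta^2\Big)-2\kappa\sigma(\eta-\zeta_0)+O(\mu^2)\\
&=\kappa\Big((\sigma-\eta)^2-\frac14\Big)+O(\mu^2).
\end{align*}
If the segment is aimed at the vertex that owns the receiver, then $|\sigma-\eta|<1/25$, and $D<0$. Otherwise $|\sigma-\eta|>24/25$, and $D>0$. This proves (b) and the rest of (c).

\medskip\noindent{\em Stage 4: General position.}
Number the points of $X$, and add $\nu\,(i,i^2,i^3)$ to the $i$th point. Let each line $\lambda_i$ move with $h_i$ and keep its direction. Every determinant of four points is a cubic polynomial in $\nu$ whose leading coefficient is a nonzero Vandermonde determinant. So for small $\nu>0$ the set is generic. All our conditions rest on nonzero signs, and they continue to hold. We now have a frame.

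\medskip\noindent{\em Stage 5: The chains.}
Insert the first chain and then the second, each with its own sufficiently small parameter $\delta$, as in Section \ref{def}. By Lemma \ref{chain}, the resulting set is generic. \eop

\noindent{\em Proof of Theorem \ref{main}:}
The decision problem is in NP. A triangulation of a $3$-polytope with $V$ vertices has fewer than $V^2$ tetrahedra, and Lemma \ref{facts}(3) can be checked in polynomial time.

Deciding whether $\tau(G)\le k$ is NP-complete \cite{GJ}. Take $M=n^2+1$ and $K=A-M(m+k)$. By Proposition \ref{size}, we have $t_{\max}(P(G,M))\ge K$ if and only if $\tau\le k$. Together with Lemma \ref{construct}, this proves part 1.

For part 2 we use the following result: there is a constant $\rho>0$ such that it is NP-hard to estimate the vertex cover number $\tau$ of a graph of maximum degree $3$ with an error of at most $\rho\tau$ \cite{AK,CC}. In such a graph $m\le3\tau$, so $n\le12m\le36\tau$.

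Let $c$ be a positive integer, and put $M=cn$ and $\gamma=1/c^2$. Then $V\le3cn$. Suppose that we are given a number $t$ with $(1-\gamma)\,t_{\max}\le t\le t_{\max}$. Since $t_{\max}\le V^2$, Proposition \ref{size} gives
\[
\left|\frac{A-t}{M}-m-\tau\right|\ \le\ \frac{n^2+\gamma V^2}{M}\ \le\ \frac{10n}{c}\ \le\ \frac{360}{c}\,\tau .
\]
For a constant $c\ge360/\rho$, this determines $\tau$ with an error of at most $\rho\tau$. \eop

\section{Consequences and Open Problems}\label{concl}

{\em Proof of Corollary \ref{coro}:}
Let $P$ be a $3$-polytope with a generic set of $V$ vertices, and let $P_k$ be the $k$-fold pyramid over $P$. Every triangulation of $P_k$ is the iterated cone over a triangulation of $P$, and it has the same size. This gives part 1.

For $k\ge1$, the facets of $P_k$ are $k$ copies of $P_{k-1}$, which share the face $P$, and $2V-4$ simplices. So the largest triangulation of the boundary of $P_k$ has size $k\,t_{\max}(P)+2V-4$. Since $t_{\max}(P)\ge V-3$, a sufficiently good constant-factor approximation of this number approximates $t_{\max}(P)$ within the factor $1-\gamma$. This gives part 2.

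A {\em dissection} of $P$ is a set of tetrahedra, spanned by vertices of $P$, that cover $P$ and have disjoint interiors. Consider a triangle of such a tetrahedron that is not a facet of $P$. Its other side is covered by tetrahedra that have a triangle in the same plane. No four vertices are coplanar, so this is the same triangle. By Lemma \ref{facts}(3), every dissection of $P$ is a triangulation, and part 3 follows. \eop

\noindent{\bf Remarks:}

1) Theorem \ref{main} applies in particular to arbitrary point sets in general position in $\mathbb R^3$, which is the setting of \cite{EPW,Brass}. By Lemma \ref{facts}(1), it also shows that maximizing the number of edges of a triangulation is hard.

2) The polytopes used for part 2 of the theorem have triangulations of size $\Omega(V^2)$. So it is NP-hard even to determine $t_{\max}$ with an additive error of $\gamma'V^2$, for some constant $\gamma'>0$.

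3) Our constant $\gamma$ is very small, because the edges among the chain points are always available and dominate the count. The minimum size can be approximated within a factor of $2$ \cite{EPW}. We do not know whether the maximum size can be approximated within any constant factor.

4) We do not claim that the triangulations of Lemma \ref{upper} are regular. Our argument therefore leaves open the complexity of finding a largest {\em regular} triangulation of a convex $3$-polytope.

\end{document}
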